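\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PH}{\textup{PH}}
\newcommand{\MPPH}{\textup{MPPH}}

\title{Parsimony Haplotyping with Two Ambiguous Entries\\ per Site is in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A genotype is a string over \(\{0,1,2\}\) that records two binary haplotypes, with a 2 at every site where they differ.
Parsimony haplotyping asks for the smallest set of haplotypes that explains a given set of genotypes.
Minimum perfect phylogeny haplotyping asks for the smallest such set that also fits on an evolutionary tree.
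An instance is \((k,\ell)\)-bounded if there are at most \(k\) entries 2 per genotype and at most \(\ell\) per site.
Both problems are polynomial for \(k \leq 2\) and for \(\ell = 1\), and both are APX-hard for \(k=\ell=3\).
The remaining case \(\ell = 2\) was left open by van Iersel, Keijsper, Kelk and Stougie [TCBB 2008].

We show that both problems are solvable in polynomial time for \(\ell = 2\) and unbounded \(k\), which completes their classification.
Although a genotype can be explained in exponentially many ways, we prove that polynomially many of them suffice.
We then split the instance at separators of size two.
The parts that cannot be split further lead to a graph problem that we call pointer labeling and solve by weighted matching.
The algorithm also accepts a prescribed pool of haplotypes, and it shows that parsimony haplotyping is fixed-parameter tractable in the number of sites with more than two entries 2.
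\end{abstract}

\noindent\textbf{Keywords:} Haplotype inference, perfect phylogeny, weighted matching, computational complexity

\section{Introduction}

A diploid organism carries two copies of each chromosome.
If we only look at the sites where a population varies, each copy can be written as a binary string, called a \emph{haplotype}.
Common genotyping methods do not read the two copies separately.
They return a \emph{genotype}, which has a 0 or a 1 where the copies agree and the \emph{ambiguous} entry 2 where they differ.
A genotype with \(k \geq 1\) ambiguous entries can arise from \(2^{k-1}\) pairs of haplotypes, so a model is needed to choose among them.

Two combinatorial models have become standard.
Gusfield \cite{gusfield03} studies \emph{parsimony haplotyping} (\PH), where the genotypes of a population are to be explained with as few distinct haplotypes as possible.
In the \emph{perfect phylogeny} model \cite{gusfield02}, the haplotypes have to fit on a tree in which every site mutates at most once.
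Whether such an explanation exists can be decided in polynomial time \cite{gusfield02,bgly03,ehk03}.
Bafna et al.\ \cite{bghy04} show that finding a smallest one is NP-hard.
This problem is known as \emph{minimum perfect phylogeny haplotyping} (\MPPH).

As an example, consider the genotypes
\[ G = \{2200,\ 0220,\ 2020,\ 0012\}. \]
The haplotypes \(1000\), \(0100\) and \(0010\) explain the first three genotypes, one for each pair.
The last genotype is explained by \(0010\) and \(0011\).
These four haplotypes are optimal, because three haplotypes only form three pairs.

Lancia, Pinotti and Rizzi \cite{lpr04} show that \PH{} is APX-hard even with three ambiguous entries per genotype.
With two ambiguous entries per genotype it is polynomial, as shown by Cilibrasi et al.\ \cite{cikt05} and by Lancia and Rizzi \cite{lr06}.
Sharan, Halld\'orsson and Istrail \cite{shi06} refine this picture by also counting the ambiguous entries per site.
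If the genotypes are written as the rows of a matrix, an instance is \emph{\((k,\ell)\)-bounded} when it has at most \(k\) ambiguous entries per row and at most \(\ell\) per column.
The restricted problems are denoted by \(\PH(k,\ell)\) and \(\MPPH(k,\ell)\), and the symbol \(*\) stands for no bound.
Sharan et al.\ prove that \(\PH(4,3)\) is APX-hard.
Van Iersel et al.\ \cite{ikks08} show that \(\PH(3,3)\) and \(\MPPH(3,3)\) are APX-hard, and that \(\PH(*,1)\), \(\MPPH(*,1)\) and \(\MPPH(2,*)\) are polynomial.
They state the complexity of \(\PH(*,2)\) and \(\MPPH(*,2)\) as open problems.

The known algorithms for \((*,2)\)-bounded instances restrict the \emph{compatibility graph}, in which two genotypes are adjacent if they can have a haplotype in common.
If this graph is a clique, then \(\PH(*,2)\) \cite{shi06} and \(\MPPH(*,2)\) \cite{ikks08} are polynomial.
In general, it is obtained from cliques and cycles by pasting along edges, see Keijsper and Oosterwijk \cite{ko15}.
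They solve \(\PH(*,2)\) when cliques, trees and cycles are pasted along a bounded number of edges.
To our knowledge, this is the most general case solved so far.

Variants of the problem have been studied as well.
Fellows et al.\ \cite{fellows11} introduce \emph{constrained} haplotyping, where the solution has to be taken from a given pool of plausible haplotypes.
Bonizzoni et al.\ \cite{xor10} consider xor-genotypes, which reveal the ambiguous sites but not the values at the other sites.
They give a polynomial algorithm for the analogue of \(\PH(*,2)\) in that model.

\subsection{Our Contributions}

We prove that \(\PH(*,2)\) and \(\MPPH(*,2)\) are solvable in polynomial time, with no assumption on the compatibility graph.
This answers both questions of \cite{ikks08} and fills the last open entry of Table~\ref{table:classification}.
Both results also hold with a pool of haplotypes.
For \PH, we can further allow \(t\) columns with arbitrarily many ambiguous entries.
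The running time for \(n\) genotypes of length \(m\) is then \(2^{O(2^t)}(nm)^{O(1)}\).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|ccc}
 & \(\ell = 1\) & \(\ell = 2\) & \(\ell \geq 3\) \\
\hline
\(k \leq 2\) & P \cite{cikt05,lr06,ikks08} & P \cite{cikt05,lr06,ikks08} & P \cite{cikt05,lr06,ikks08} \\
\(k \geq 3\) & P \cite{ikks08} & \textbf{P} (Theorems~\ref{theorem:ph} and~\ref{theorem:mpph}) & APX-hard \cite{ikks08}
\end{tabular}
\caption{The complexity of \(\PH(k,\ell)\) and \(\MPPH(k,\ell)\).}
\label{table:classification}
\end{table}

The pasting structure suggests dynamic programming, which Sharan et al.\ \cite{shi06} use for compatibility graphs of bounded treewidth when each genotype has polynomially many explanations.
In our setting, neither condition holds.
We deal with the number of explanations by showing that \(O(n^2)\) of them per genotype contain an optimal solution.
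This reduces \PH{} to a version with explicit lists.

The second obstacle is a large clique with other parts of the graph attached to many of its edges.
Each attached part rewards certain choices at the two ends of its edge, and the choices cannot be enumerated for all edges at once.
We show that the ambiguous columns of a genotype in the clique fall into disjoint blocks, one for each incident edge.
If at least three of these blocks are nonempty, then any single explanation of the genotype is relevant to at most one edge.
Otherwise, only two edges depend on the genotype at all.
The pointer labeling problem captures exactly these two types of vertices, and it reduces to weighted matching.

Section~\ref{sec:lists} defines the haplotyping problems and reduces \PH{} to the list version.
Section~\ref{sec:pointer} introduces and solves the pointer labeling problem.
Section~\ref{sec:main} contains the algorithm for \(\PH(*,2)\), and Section~\ref{sec:mpph} extends it to \(\MPPH(*,2)\).

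\section{Haplotyping with Resolutions, Pools, and Lists}
\label{sec:lists}

We first fix the notation and define a list version of the problem.
Then we show that short lists suffice for \PH.

Throughout, \(G \subseteq \{0,1,2\}^m\) is a set of \(n\) genotypes, and we refer to the sites as columns.
For a genotype \(g\) and a column \(j\), let
\[ S(g) = \{i : g[i] = 2\} \qquad\text{and}\qquad T_j = \{g \in G : g[j] = 2\}. \]

\begin{definition}[Resolution]
A haplotype \(h \in \{0,1\}^m\) is \emph{consistent} with a genotype \(g\) if \(h[j] = g[j]\) for all \(j \notin S(g)\).
A \emph{resolution} of \(g\) is a set \(\{h,h'\}\) of haplotypes that are consistent with \(g\) and differ in every column of \(S(g)\).
A set of haplotypes \emph{resolves} \(G\) if it contains a resolution of every \(g \in G\).
\end{definition}

A resolution has one element if \(S(g) = \emptyset\) and two elements otherwise.
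Every haplotype consistent with \(g\) lies in exactly one resolution of \(g\), and different genotypes have no resolution in common.
The problem \PH{} asks for a smallest set that resolves \(G\).
In the constrained version, this set has to be a subset of a pool that is listed in the input.

We call a column \(j\) \emph{sparse} if \(|T_j| \leq 2\) and \emph{crowded} otherwise.
The number of crowded columns is denoted by \(t\), so the \((*,2)\)-bounded instances are those with \(t = 0\).
For distinct genotypes \(g\) and \(g'\), the columns \(j\) with \(T_j = \{g,g'\}\) are their \emph{shared columns}.
If there is such a column, then \(g\) and \(g'\) are \emph{partners}.

\begin{definition}[List haplotyping]
An instance of \emph{list haplotyping} consists of a set \(G\) of genotypes and a nonempty list \(L(g)\) of \emph{options} for each \(g \in G\).
An option of \(g\) is a set of haplotypes consistent with \(g\).
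If \(g\) has at least three partners, then each of its options has to be a resolution of \(g\).
The task is to select an option \(r_g \in L(g)\) for every \(g\) such that \(\bigl|\bigcup_{g \in G} r_g\bigr|\) is minimum.
\end{definition}

Options that are not resolutions will only be needed in Section~\ref{sec:mpph}.
Constrained \PH{} is a special case of list haplotyping, in which \(L(g)\) consists of the resolutions of \(g\) inside the pool.
Without a pool, we cannot afford to list all resolutions.
However, a haplotype that is used by two genotypes is already determined outside of their common ambiguous columns, and a third genotype determines it on their shared columns.

\begin{lemma}\label{lemma:lists}
Given \(G\), one can compute in time \(2^t (nm)^{O(1)}\) lists \(L(g)\) of at most \(2^{t+1}n^2\) resolutions each, such that the optimum of the resulting list haplotyping instance equals the optimum of \PH{} on \(G\).
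\end{lemma}

\begin{proof}
Let \(g \neq g'\).
No third genotype has a 2 in a shared column of \(g\) and \(g'\).
We call a haplotype a \emph{candidate} for \(\{g,g'\}\) if it is consistent with both genotypes and its restriction to their shared columns is
\begin{itemize}
\item the all-zero vector, or
\item the restriction of a third genotype, or
\item the bitwise complement of the restriction of a third genotype.
\end{itemize}
Every other column in \(S(g) \cap S(g')\) is crowded, and outside of \(S(g) \cap S(g')\) consistency leaves no choice.
Hence, there are at most \((2n-3)2^t\) candidates for \(\{g,g'\}\).
Let \(L(g)\) consist of one arbitrary resolution of \(g\) and of all resolutions of \(g\) that contain a candidate for some pair \(\{g,g'\}\).
The bounds on the size and the running time follow.

Among all choices of resolutions \((r_g)_{g \in G}\) with a smallest union, take one for which \(r_g \in L(g)\) holds for as many genotypes as possible.
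Suppose that \(r_g \notin L(g)\) for some \(g\).
If \(r_g\) is disjoint from all other chosen resolutions, we can replace it by any member of \(L(g)\) without enlarging the union.
This contradicts our choice.
Thus, there are a genotype \(g' \neq g\) and a haplotype \(h \in r_g \cap r_{g'}\).

On the shared columns of \(g\) and \(g'\), every haplotype of \(r_g \cup r_{g'}\) equals \(h\) or the complement of \(h\).
If the resolution of a third genotype contains one of these haplotypes, then \(h\) is a candidate for \(\{g,g'\}\), contrary to \(r_g \notin L(g)\).
Therefore, no other genotype uses a haplotype of \(r_g \cup r_{g'}\).
This set has \(|r_g| + |r_{g'}| - 1\) elements, since \(r_g \neq r_{g'}\).
Let \(h_0\) be obtained from \(h\) by setting the shared columns to zero.
Then \(h_0\) is a candidate for \(\{g,g'\}\).
We replace \(r_g\) and \(r_{g'}\) by the resolutions that contain \(h_0\).
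The union does not grow, and both new resolutions are in their lists, which is again a contradiction.
\end{proof}

\section{The Pointer Labeling Problem}
\label{sec:pointer}

Choosing a label for each vertex of a graph so as to minimize a sum of vertex and edge costs is NP-hard in general.
In the following restriction, an edge can only tell apart the labels that point to it, and the number of pointers is limited.

\begin{definition}[Pointer labeling]\label{def:pointer}
An instance of \emph{pointer labeling} consists of a simple graph \((V,E)\), a nonempty set of labels \(L(v)\) for each vertex \(v\), and tables of integer costs
\[ u_v \colon L(v) \to \mathbb{Z} \quad (v \in V), \qquad p_e \colon L(v) \times L(w) \to \mathbb{Z} \quad (e = \{v,w\} \in E). \]
Each label of \(v\) \emph{points to} a possibly empty set of edges incident with \(v\), subject to two conditions.
\begin{enumerate}
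\item[(P1)] If neither \(x \in L(v)\) nor \(x' \in L(v)\) points to \(e = \{v,w\}\), then \(p_e(x,y) = p_e(x',y)\) for all \(y \in L(w)\).
\item[(P2)] For every vertex \(v\), each label of \(v\) points to at most one edge, or all labels of \(v\) together point to at most two edges.
\end{enumerate}
The task is to choose labels \(x_v \in L(v)\) that minimize
\(\sum_{v \in V} u_v(x_v) + \sum_{e = \{v,w\} \in E} p_e(x_v,x_w)\).
\end{definition}

We assume nothing about the signs of the costs.
In particular, two labels that point to the same edge may help or hinder each other.

\begin{theorem}\label{theorem:pointer}
The pointer labeling problem is solvable in polynomial time.
\end{theorem}

\begin{proof}
We first apply the following two rules as long as possible.

\emph{Rule 1.}
If no label of \(v\) points to an edge \(e = \{v,w\}\), then by (P1) the cost \(p_e\) only depends on the label of \(w\).
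We add it to \(u_w\) and delete \(e\).

\emph{Rule 2.}
If \(v\) has degree at most two, we delete it as follows.
If \(v\) is isolated, we record the constant \(\min_x u_v(x)\).
If its only edge is \(e = \{v,a\}\), we add \(\min_x \bigl(u_v(x) + p_e(x,y)\bigr)\) to \(u_a(y)\) for each \(y \in L(a)\).
If its edges are \(e = \{v,a\}\) and \(f = \{v,b\}\), we create the edge \(\{a,b\}\) with cost zero unless it exists already, and we add
\[ \min_{x \in L(v)} \bigl(u_v(x) + p_e(x,y) + p_f(x,z)\bigr) \]
to \(p_{\{a,b\}}(y,z)\) for all \(y \in L(a)\) and \(z \in L(b)\).
The labels of \(a\) that pointed to \(e\) and the labels of \(b\) that pointed to \(f\) now point to \(\{a,b\}\).

Up to the recorded constants, both rules preserve the optimum, and storing the minimizers allows us to recover a labeling.
They preserve (P1), because a label of \(a\) that does not point to the new edge \(\{a,b\}\) pointed neither to \(e\) nor to the old edge \(\{a,b\}\), and likewise for \(b\).
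They preserve (P2), because the edges at a remaining vertex are only deleted, renamed or identified.
Each application decreases \(|V|+|E|\), and all costs remain sums of at most \(|V|+|E|\) input costs.

Afterwards, every vertex \(v\) has at least three incident edges, and each of them is pointed to by a label of \(v\).
By (P2), every label now points to at most one edge.
In particular, for every edge \(e\) at \(v\), some label of \(v\) does not point to \(e\).
By (P1), it does not matter which of these labels we insert into \(p_e\), so we write \(\bot\) for any of them.
Let
\[ d_e(x,y) = p_e(x,y) - p_e(\bot,\bot) \qquad\text{and}\qquad C = \sum_{e \in E} p_e(\bot,\bot). \]

We build a weighted graph \(M\) on the vertex set \(V\), extended by a vertex \(z_v\) for each \(v \in V\) and a vertex \(z_e\) for each \(e \in E\).
For each \(v \in V\) and each edge \(e = \{v,w\}\) at \(v\), it has the following edges and weights, shown in Figure~\ref{figure:gadget}:
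\begin{align*}
\{v,z_v\} &: \quad \min\{u_v(x) : x \text{ points to no edge}\},\\
\{v,z_e\} &: \quad \min\{u_v(x) + d_e(x,\bot) : x \text{ points to } e\},\\
\{v,w\} &: \quad \min\{u_v(x) + u_w(y) + d_e(x,y) : x \text{ and } y \text{ point to } e\}.
\end{align*}
An edge is omitted if its minimum ranges over an empty set.
We claim that the optimum equals \(C\) plus the minimum weight of a matching in \(M\) that covers \(V\).

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick, main/.style={draw,circle,minimum size=9mm}, aux/.style={draw,rectangle,minimum size=8mm}]
\node[aux] (zv) at (-4.2,0) {\(z_v\)};
\node[main] (v) at (-1.7,0) {\(v\)};
\node[main] (w) at (1.7,0) {\(w\)};
\node[aux] (zw) at (4.2,0) {\(z_w\)};
\node[aux] (ze) at (0,1.6) {\(z_e\)};
\draw[dotted] (zv) -- (v);
\draw[dotted] (zw) -- (w);
\draw[dashed] (v) -- (ze);
\draw[dashed] (w) -- (ze);
\draw (v) -- (w);
\end{tikzpicture}
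\caption{The part of \(M\) for an edge \(e=\{v,w\}\). The solid edge is matched if both labels point to \(e\), a dashed edge if exactly one does, and a dotted edge if a label points nowhere.}
\label{figure:gadget}
\end{figure}

Given a labeling, match \(v\) to \(z_v\) if its label points to no edge.
If its label points to \(e = \{v,w\}\), match \(v\) to \(w\) if the label of \(w\) also points to \(e\), and to \(z_e\) otherwise.
This is a matching that covers \(V\).
An edge \(e\) to which no chosen label points contributes \(d_e(\bot,\bot) = 0\).
Hence, the weight of the matching is at most the cost of the labeling minus \(C\).

Conversely, given a matching that covers \(V\), choose the labels that attain the minima on its edges.
If \(v\) is matched to \(z_e\) for \(e = \{v,w\}\), then \(w\) is matched neither to \(z_e\) nor to \(v\), so its label does not point to \(e\).
If the matching uses none of the three edges that belong to \(e\), then neither label points to \(e\).
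Thus, every term \(d_e\) is counted with its correct value, and the cost of the labeling is \(C\) plus the weight of the matching.

Finally, we subtract a sufficiently large number from the weight of each edge of \(M\), once for each of its ends in \(V\).
Then every matching of minimum weight covers \(V\), and Edmonds' algorithm \cite{edmonds65} finds one in polynomial time.
\end{proof}

\section{Tractability of the \texorpdfstring{\((*,2)\)}{(*,2)}-Bounded Problem}
\label{sec:main}

We now fix an instance of list haplotyping.
Two genotypes \emph{conflict} in a column if one of them has a 0 and the other has a 1 there.
Let \(\Gamma\) be the graph on \(G\) in which two genotypes are adjacent if they do not conflict in any sparse column.
For \(t = 0\), this is the compatibility graph.
Options of nonadjacent genotypes are always disjoint.
For \(U \subseteq G\), we write \(N(U)\) for the set of genotypes outside of \(U\) that have a neighbor in \(U\).

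The next three lemmas are a form of the known pasting structure of compatibility graphs (see \cite{ko15}) that suits our dynamic program.
We include their short proofs.

\begin{lemma}\label{lemma:paths}
Two genotypes that are joined by three internally disjoint paths in \(\Gamma\) are adjacent.
\end{lemma}

\begin{proof}
Suppose that they conflict in a sparse column \(j\).
Adjacent genotypes outside of \(T_j\) agree in column \(j\).
Thus, each of the three paths has an inner vertex in \(T_j\), contrary to \(|T_j| \leq 2\).
\end{proof}

\begin{lemma}\label{lemma:clique}
If \(K\) is a maximal clique of \(\Gamma\) and \(W\) is a component of \(\Gamma - K\), then \(|N(W)| \leq 2\).
\end{lemma}

\begin{proof}
Suppose that \(N(W) \subseteq K\) contains three genotypes \(x,y,z\).
Attach them as leaves to a spanning tree of \(W\).
The resulting tree has a vertex \(v \in W\) from which there are paths to \(x\), \(y\) and \(z\) that only meet in \(v\).
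For every \(g \in K\), edges of the clique extend these to three internally disjoint paths from \(v\) to \(g\).
By Lemma~\ref{lemma:paths}, \(v\) is adjacent to all of \(K\), so \(K\) is not maximal.
\end{proof}

\begin{definition}[Piece]
A \emph{piece} is a nonempty set \(U \subseteq G\) such that \(\Gamma[U]\) is connected and \(|N(U)| \leq 2\).
If \(|N(U)| = 2\), we also require that the two genotypes of \(N(U)\) are joined by a path in \(\Gamma - U\).
\end{definition}

\begin{lemma}\label{lemma:bag}
For every piece \(U\), one can find in polynomial time a set \(K\) with \(N(U) \subsetneq K \subseteq U \cup N(U)\) such that
\begin{enumerate}
\item[(i)] \(K\) is a maximal clique of \(\Gamma\) or \(|K| = 3\), and
\item[(ii)] every component \(W\) of \(\Gamma[U \setminus K]\) is a piece with \(\emptyset \neq N(W) \subseteq K\).
\end{enumerate}
\end{lemma}

\begin{proof}
For any \(K\) in the stated range, the condition \(\emptyset \neq N(W) \subseteq K\) holds because \(\Gamma[U]\) is connected and \(K\) meets \(U\).

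Assume first that \(N(U) \cup \{v\}\) is a clique for some \(v \in U\).
This is always the case if \(|N(U)| \leq 1\).
Extend this clique to a maximal clique \(K\).
All neighbors of \(v\) lie in \(U \cup N(U)\), and so does \(K\).
Each component \(W\) of \(\Gamma[U \setminus K]\) is a component of \(\Gamma - K\).
By Lemma~\ref{lemma:clique} it has at most two neighbors, and if it has two, they are adjacent.
Hence, \(W\) is a piece.

Otherwise, \(N(U) = \{a,b\}\), and there is a path \(R\) from \(a\) to \(b\) in \(\Gamma - U\).
Consider the paths from \(a\) to \(b\) whose interior is nonempty and contained in \(U\).
We claim that some \(v \in U\) lies on all of them.
If not, Menger's theorem gives two such paths \(P_1\) and \(P_2\) that are internally disjoint.
Let \(Q\) be a shortest path in \(\Gamma[U]\) from an inner vertex \(x\) of \(P_1\) to an inner vertex \(y\) of \(P_2\), where \(x\) and \(y\) are chosen to minimize its length.
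The paths \(P_1,P_2,Q,R\) form a subdivision of \(K_4\) with branch vertices \(a,b,x,y\).
Any two branch vertices are joined by three internally disjoint paths, so they are adjacent by Lemma~\ref{lemma:paths}.
Then \(\{a,b,x\}\) is a clique, and we are in the first case.
This proves the claim.

Let \(K = \{a,b,v\}\), and let \(W\) be a component of \(\Gamma[U \setminus \{v\}]\).
It is adjacent to \(v\), but not to both \(a\) and \(b\).
If \(N(W) = \{v\}\), then \(W\) is a piece.
Otherwise, we may assume that \(N(W) = \{a,v\}\).
The genotype \(b\) is adjacent to \(v\) or to another component, which in turn is adjacent to \(v\).
This gives a path from \(v\) to \(b\) that avoids \(W\), and \(R\) continues it to \(a\).
Thus, \(W\) is a piece.
\end{proof}

We call \(K\) the \emph{bag} of \(U\), and the components of \(\Gamma[U \setminus K]\) the \emph{children} of \(U\).
For a set \(X \subseteq G\), we write \(r_X\) for a selection of options \((r_g)_{g \in X}\) and \(H_X = \bigcup_{g \in X} r_g\) for the haplotypes it uses.
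For a piece \(U\) and a selection \(r_{N(U)}\), define
\[ F_U(r_{N(U)}) = \min_{r_U} \bigl|H_U \setminus H_{N(U)}\bigr| . \]

Let \(W\) be a child of \(U\).
A haplotype of \(H_W\) can only occur in options of genotypes in \(W \cup N(W)\).
Therefore, \(H_{U \cup N(U)}\) is the disjoint union of \(H_K\) and the sets \(H_W \setminus H_{N(W)}\) for all children \(W\).
Once \(r_K\) is fixed, the children can be optimized independently, and we obtain
\begin{equation}\label{eq:recurrence}
F_U(r_{N(U)}) = \min_{r_K} \Phi(r_K) - |H_{N(U)}|,
\qquad\text{where}\qquad
\Phi(r_K) = |H_K| + \sum_{W} F_W(r_{N(W)}).
\end{equation}
Here, \(r_K\) ranges over the selections that extend \(r_{N(U)}\), and \(W\) ranges over the children of \(U\).
If \(|K| \leq 3\), we can try all selections.
The following lemma handles the large bags and is the core of the algorithm.

\begin{lemma}\label{lemma:core}
Let \(U\) be a piece whose bag \(K\) has at least four elements, and assume that the tables \(F_W\) of its children are known.
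For each selection \(r_{N(U)}\), the minimum in \eqref{eq:recurrence} can be found by constructing and solving at most \(2^{2^t}\) instances of pointer labeling, each of polynomial size.
\end{lemma}

\begin{proof}
We restrict the list of each genotype in \(N(U)\) to its given option.
By Lemma~\ref{lemma:bag}, \(K\) is a maximal clique.
In each sparse column \(j\), some genotype of \(K\) has an entry other than 2, and all such genotypes have the same entry \(c[j]\).
For a haplotype \(h\), let
\[ \Delta(h) = \{j : j \text{ is sparse and } h[j] \neq c[j]\}. \]
We call \(h\) \emph{central} if \(\Delta(h) = \emptyset\).
There are \(2^t\) central haplotypes.
For \(t=0\), the only one is the haplotype common to all of \(K\), which the algorithms for cliques in \cite{shi06,ikks08} also single out.

If \(h\) is consistent with \(g \in K\), then \(g \in T_j\) for every \(j \in \Delta(h)\).
Consequently,
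\begin{enumerate}
\item[(a)] a noncentral haplotype is consistent with at most two genotypes of \(K\).
\end{enumerate}
A genotype that is consistent with a central haplotype is adjacent to all other genotypes of \(K\).
Since \(K\) is maximal,
\begin{enumerate}
\item[(b)] a central haplotype is not consistent with any genotype of a child.
\end{enumerate}

\emph{Blocks.}
For an edge \(e = \{g,g'\}\) of the clique \(K\), let \(V(g,e)\) consist of \(g'\) and the genotypes of all children \(W\) with \(N(W) = e\).
This set induces a connected subgraph of \(\Gamma\).
The \emph{block} of \(g\) at \(e\) is
\[ B(g,e) = \{j : T_j = \{g,v\} \text{ for some } v \in V(g,e)\}. \]
For fixed \(g\), the sets \(V(g,e)\) are pairwise disjoint.
Thus, the blocks of \(g\) are pairwise disjoint subsets of \(S(g)\), and different nonempty blocks give different partners of \(g\).
We claim that
\begin{enumerate}
\item[(c)] if \(h\) is consistent with \(g\) and with some \(v \in V(g,e)\), then \(\Delta(h) \subseteq B(g,e)\).
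\end{enumerate}
Indeed, let \(j \in \Delta(h)\), so that \(g \in T_j\).
Suppose that \(T_j\) does not meet \(V(g,e)\).
Then \(g'[j] = c[j]\), and by connectivity all genotypes of \(V(g,e)\) have the entry \(c[j]\).
This gives \(h[j] = v[j] = c[j]\), a contradiction.
Hence, \(T_j\) meets \(V(g,e)\), and \(|T_j| \leq 2\) implies \(j \in B(g,e)\).

\emph{The instances.}
We try every set \(Z\) of central haplotypes.
For each \(Z\), we discard the options of genotypes in \(K\) that contain a central haplotype outside of \(Z\), and we skip \(Z\) if a list becomes empty.
The graph of the instance is the complete graph on \(K\), and the labels of \(g\) are its remaining options.
Let \(r^\circ\) denote the set of noncentral haplotypes in an option \(r\).
For \(g \in K\) and \(e = \{g,g'\}\), we set
\begin{align*}
u_g(r) &= |r^\circ| + \sum_{W :\, N(W) = \{g\}} F_W(r),\\
p_e(r,s) &= -|r^\circ \cap s^\circ| + \sum_{W :\, N(W) = e} F_W(r,s).
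\end{align*}
By (a), the terms \(|r^\circ|\) and \(-|r^\circ \cap s^\circ|\) together count each noncentral haplotype of \(H_K\) exactly once.
Every child has one or two neighbors, so it occurs in exactly one of the sums.
Therefore, \(|Z|\) plus the cost of a labeling \(r_K\) is at least \(\Phi(r_K)\), with equality if \(Z\) is the set of central haplotypes in \(H_K\).
Minimizing over all \(Z\) and all labelings thus yields the minimum of \(\Phi\).

\emph{The pointers.}
An option \(r\) of \(g\) points to an edge \(e\) at \(g\) if there is an \(h \in r^\circ\) with \(\Delta(h) \subseteq B(g,e)\).
It remains to verify the conditions of Definition~\ref{def:pointer}.

For (P1), assume that \(r\) does not point to \(e = \{g,g'\}\), and let \(s\) be an option of \(g'\).
By (c), no haplotype of \(r^\circ\) is consistent with a genotype of \(V(g,e)\).
In particular, \(r^\circ \cap s^\circ = \emptyset\).
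Together with (b), it also follows that \(r\) is disjoint from all options in every child \(W\) with \(N(W) = e\).
Hence, \(F_W(r,s) = \min_{r_W} |H_W \setminus s|\), and \(p_e(r,s)\) has the same value for all such \(r\).

For (P2), note that an option of \(g\) can only point to \(e\) if \(B(g,e) \neq \emptyset\).
If \(g\) has at most two nonempty blocks, its options together point to at most two edges.
Otherwise, \(g\) has at least three partners, so each of its options is a resolution \(\{h,h'\}\).
Suppose that this resolution points to two different edges \(e\) and \(f\).
Since the blocks are disjoint, a single noncentral haplotype cannot be responsible for both.
We may therefore assume that \(\Delta(h) \subseteq B(g,e)\) and \(\Delta(h') \subseteq B(g,f)\).
Take a column \(j\) from a third nonempty block of \(g\).
Then \(h[j] = c[j] = h'[j]\).
This is impossible, because \(j \in S(g)\) and the haplotypes of a resolution differ in every column of \(S(g)\).
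Thus, each option of \(g\) points to at most one edge.
\end{proof}

\begin{theorem}\label{theorem:list}
List haplotyping is solvable in time \(2^{2^t}\) times a polynomial in the input size.
\end{theorem}

\begin{proof}
The components of \(\Gamma\) are pieces without neighbors, and the optimum is the sum of their values \(F_U\).
Starting from these components, we apply Lemma~\ref{lemma:bag} recursively.
The bag of a piece \(U\) contains a genotype of \(U\), and the children partition the part of \(U\) outside of the bag.
Hence, at most \(n\) pieces arise.

If \(\lambda\) is the length of the longest list, each table \(F_U\) has at most \(\lambda^2\) entries.
We fill the tables from the children upwards with \eqref{eq:recurrence}.
For a bag with at most three elements, we try at most \(\lambda^3\) selections.
For a larger bag, we use Lemma~\ref{lemma:core} and Theorem~\ref{theorem:pointer}.
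An optimal selection is recovered from the stored minimizers.
\end{proof}

\begin{theorem}\label{theorem:ph}
\(\PH(*,2)\) is solvable in polynomial time, with or without a pool of haplotypes.
More generally, \PH{} is solvable in time \(2^{O(2^t)}(nm)^{O(1)}\) if all but \(t\) columns contain at most two ambiguous entries.
\end{theorem}

\begin{proof}
Without a pool, we apply Theorem~\ref{theorem:list} to the lists of Lemma~\ref{lemma:lists}.
With a pool, we list for each genotype its resolutions inside the pool.
If one of these lists is empty, there is no solution.
Otherwise, we apply Theorem~\ref{theorem:list}.
\end{proof}

\section{Perfect Phylogenies}
\label{sec:mpph}

A set of haplotypes admits a perfect phylogeny if and only if no two columns show all four patterns \(00\), \(01\), \(10\) and \(11\), see \cite{gusfield02,ikks08}.
The problem \MPPH{} asks for a smallest set with this property that resolves \(G\), if there is one.
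The property is inherited by subsets, so it suffices to consider unions of one resolution per genotype.
In this section, \(G\) is \((*,2)\)-bounded.

We use the description of perfect phylogenies by parity constraints from \cite{bgly03,ehk03}.
For a resolution \(\{h,h'\}\) of \(g\) and distinct columns \(i,j \in S(g)\), its \emph{phase} on \((i,j)\) is the bit \(h[i] \oplus h[j] = h'[i] \oplus h'[j]\).
A resolution with phase \(\pi\) shows the patterns \(P_\pi\) in these columns, where \(P_0 = \{00,11\}\) and \(P_1 = \{01,10\}\).
A genotype outside of \(T_i \cap T_j\) has at most one 2 in the two columns, so all of its resolutions show the same patterns there.
Let \(A_{ij}\) be the set of all patterns shown by these genotypes.

\begin{lemma}\label{lemma:conditions}
The union of resolutions \((r_g)_{g \in G}\) admits a perfect phylogeny if and only if the following conditions hold.
\begin{enumerate}
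\item[(A)] For all distinct columns \(i,j\), we have \(|A_{ij}| \leq 3\).
\item[(B)] For all \(g\) and distinct \(i,j \in S(g)\), the phase \(\pi\) of \(r_g\) on \((i,j)\) satisfies \(P_{1-\pi} \not\subseteq A_{ij}\).
\item[(C)] The resolutions of any two partners have the same phases on their shared columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix two columns \(i\) and \(j\).
If \(T_i \cap T_j = \emptyset\), they show exactly the patterns \(A_{ij}\).
If \(T_i \cap T_j\) contains two genotypes with different phases, they show all four patterns.
Otherwise, all genotypes of \(T_i \cap T_j\) have the same phase \(\pi\), and the columns show \(A_{ij} \cup P_\pi\).
This set has fewer than four elements if and only if \(P_{1-\pi} \not\subseteq A_{ij}\), which also implies \(|A_{ij}| \leq 3\).
\end{proof}

Condition (A) only depends on \(G\).
Condition (B) concerns each genotype separately, and we call a resolution \emph{admissible} if it satisfies (B).
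Condition (C) links different genotypes and cannot be expressed by lists directly.
The next lemma shows that admissibility already fixes most of the phases that occur in (C).
We call a column \(j\) \emph{trivial} if all genotypes outside of \(T_j\) have the same entry in it.

\begin{lemma}\label{lemma:forced}
Let \(g \in G\).
\begin{enumerate}
\item[(i)] If \(g\) has at least two partners, then all admissible resolutions of \(g\) have the same phases on the columns \(j \in S(g)\) with \(|T_j| = 2\).
\item[(ii)] If no two columns of \(G\) are equal, or equal after exchanging 0 and 1 in one of them, then \(g\) has at most four admissible resolutions, and they can be listed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that two admissible resolutions of \(g\) have different phases on \((i,j)\).
Then \(A_{ij}\) contains neither \(P_0\) nor \(P_1\).
Thus, it has at most two patterns, and all of its patterns agree in one of the two columns, say in \(i\).
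No genotype outside of \(T_i \cap T_j\) has a 2 in column \(i\), as it would show both values there.
We conclude that, up to exchanging \(i\) and \(j\),
\begin{equation}\label{eq:free}
\text{column } i \text{ is trivial and } T_i \subseteq T_j .
\end{equation}

For (i), let \(i\) and \(j\) be columns that \(g\) shares with different partners.
Neither of \(T_i\) and \(T_j\) contains the other, so by \eqref{eq:free} the phase on \((i,j)\) is fixed.
If \(i\) and \(j\) are shared with the same partner, take a column \(k\) shared with another partner.
The phase on \((i,j)\) is the sum modulo 2 of the fixed phases on \((i,k)\) and \((j,k)\).

For (ii), the assumption implies that different trivial columns have different sets \(T_j\).
Let \(X \subseteq S(g)\) consist of the trivial column with \(T_j = \{g\}\) and, if \(g\) has exactly one partner \(g'\), the trivial column with \(T_j = \{g,g'\}\), as far as they exist.
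Then \(|X| \leq 2\).
Suppose that the phase on two columns \(i,j \in S(g) \setminus X\) is not fixed, and name them as in \eqref{eq:free}.
Since \(i \notin X\), we have \(|T_i| = 2\), and \(g\) has at least two partners.
Then \(|T_j| = 2\) as well, which contradicts (i).
Hence, all phases on \(S(g) \setminus X\) are fixed, and there are at most \(2^{|X|} \leq 4\) admissible resolutions.
For each pair of columns, (B) is void, unsatisfiable, or a linear equation over \(\mathrm{GF}(2)\) in the entries of a haplotype.
Gaussian elimination therefore lists the admissible resolutions.
\end{proof}

\begin{theorem}\label{theorem:mpph}
\(\MPPH(*,2)\) is solvable in polynomial time, with or without a pool of haplotypes.
\end{theorem}

\begin{proof}
We reduce the problem to list haplotyping with \(t = 0\).
If (A) fails, or if a list becomes empty at any point, we report that there is no solution.

If a pool is given, let \(L(g)\) be the set of admissible resolutions of \(g\) inside the pool.
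Otherwise, as in \cite{ikks08}, we first remove repeated columns: while some column equals another one, possibly after exchanging 0 and 1, we delete it.
This does not change the optimum.
Deleting the column from a solution gives a solution that is not larger.
Conversely, the column can be restored as a copy or a complemented copy of the other column, which creates no pair of columns with four patterns.
Afterwards, we let \(L(g)\) consist of all admissible resolutions of \(g\), using Lemma~\ref{lemma:forced}(ii).
In both cases, by Lemma~\ref{lemma:conditions}, it remains to find a smallest union of resolutions from the lists that satisfies (C).

Let \(g\) and \(g'\) be partners such that \(g\) has a second partner.
By Lemma~\ref{lemma:forced}(i), all members of \(L(g)\) have the same phases on the shared columns of \(g\) and \(g'\).
We remove from \(L(g')\) the resolutions with other phases.
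This loses no solution, and afterwards (C) holds for \(g\) and \(g'\) under every selection.

In each remaining pair of partners \(g,g'\), each genotype is the only partner of the other.
Thus, these pairs are disjoint.
The genotypes \(g\) and \(g'\) do not conflict in any column \(i\), since otherwise \(|A_{ij}| = 4\) for a shared column \(j\).
We replace them by a single genotype \(g^*\), which has a 2 in the columns of \(S(g) \cup S(g')\) and their common entry elsewhere.
Its options are the sets \(r \cup r'\), where \(r \in L(g)\) and \(r' \in L(g')\) have the same phases on the shared columns.
All of these haplotypes are consistent with \(g^*\).
No other genotype has a 2 in a column of \(S(g^*)\), so \(g^*\) has no partner, and its options need not be resolutions.

The result is an instance of list haplotyping of polynomial size without crowded columns.
Its selections give exactly the unions of resolutions from the original lists that satisfy (C).
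Theorem~\ref{theorem:list} finds a smallest one in polynomial time.
\end{proof}

Combining Theorems~\ref{theorem:ph} and~\ref{theorem:mpph} with the algorithms for \(k \leq 2\) \cite{cikt05,lr06,ikks08} and the APX-hardness of the \((3,3)\)-bounded problems \cite{ikks08} gives the full classification.

\begin{corollary}
Let each of \(k\) and \(\ell\) be a positive integer or \(*\).
The problems \(\PH(k,\ell)\) and \(\MPPH(k,\ell)\) are solvable in polynomial time if \(k \leq 2\) or \(\ell \leq 2\), and they are APX-hard otherwise.
\end{corollary}

\section{Conclusion}

We have shown that parsimony haplotyping and minimum perfect phylogeny haplotyping are polynomial when each site is ambiguous in at most two genotypes.
Thus, the two problems have the same boundary between easy and hard \((k,\ell)\)-bounded instances.
Both algorithms go through list haplotyping, whose only difficult parts are the large cliques of the compatibility graph.
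On these cliques, the bound on the columns makes it a matching problem.

We have not tried to optimize the running time, and the degree of the polynomial is high, mainly because of the lists of quadratic length.
It would be useful to know whether shorter lists suffice for \(\PH(*,2)\), as they do for \(\MPPH(*,2)\).
We also do not know whether \MPPH{} is fixed-parameter tractable in the number of crowded columns.
A crowded column can link the phases of many genotypes, so the reduction of Section~\ref{sec:mpph} does not carry over directly.

\begin{thebibliography}{99}

\bibitem{bghy04}
V.~Bafna, D.~Gusfield, S.~Hannenhalli, and S.~Yooseph.
A note on efficient computation of haplotypes via perfect phylogeny.
\emph{Journal of Computational Biology}, 11(5):858--866, 2004.

\bibitem{bgly03}
V.~Bafna, D.~Gusfield, G.~Lancia, and S.~Yooseph.
Haplotyping as perfect phylogeny: A direct approach.
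\emph{Journal of Computational Biology}, 10:323--340, 2003.

\bibitem{xor10}
P.~Bonizzoni, G.~Della Vedova, R.~Dondi, Y.~Pirola, and R.~Rizzi.
Pure parsimony xor haplotyping.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics}, 7(4), 2010. arXiv:1001.1210.

\bibitem{cikt05}
R.~Cilibrasi, L.~van Iersel, S.~Kelk, and J.~Tromp.
On the complexity of several haplotyping problems.
In \emph{Algorithms in Bioinformatics (WABI 2005)}, LNCS 3692, 2005.

\bibitem{edmonds65}
J.~Edmonds.
Maximum matching and a polyhedron with 0,1-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{ehk03}
E.~Eskin, E.~Halperin, and R.~M. Karp.
Efficient reconstruction of haplotype structure via perfect phylogeny.
\emph{Journal of Bioinformatics and Computational Biology}, 1(1):1--20, 2003.

\bibitem{fellows11}
M.~R. Fellows, T.~Hartman, D.~Hermelin, G.~M. Landau, F.~Rosamond, and L.~Rozenberg.
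Haplotype inference constrained by plausible haplotype data.
In \emph{Combinatorial Pattern Matching (CPM 2009)}, pages 339--352, 2009.

\bibitem{gusfield02}
D.~Gusfield.
Haplotyping as perfect phylogeny: Conceptual framework and efficient solutions.
In \emph{RECOMB 2002}, pages 166--175, 2002.

\bibitem{gusfield03}
D.~Gusfield.
Haplotype inference by pure parsimony.
In \emph{Combinatorial Pattern Matching (CPM 2003)}, pages 144--155, 2003.

\bibitem{ikks08}
L.~van Iersel, J.~Keijsper, S.~Kelk, and L.~Stougie.
Shorelines of islands of tractability: Algorithms for parsimony and minimum perfect phylogeny haplotyping problems.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics}, 5(2):301--312, 2008.

\bibitem{ko15}
J.~Keijsper and T.~Oosterwijk.
Tractable cases of \((*,2)\)-bounded parsimony haplotyping.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics}, 12(1), 2015.

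\bibitem{lpr04}
G.~Lancia, M.~C. Pinotti, and R.~Rizzi.
Haplotyping populations by pure parsimony: Complexity of exact and approximation algorithms.
\emph{INFORMS Journal on Computing}, 16(4):348--359, 2004.

\bibitem{lr06}
G.~Lancia and R.~Rizzi.
A polynomial case of the parsimony haplotyping problem.
\emph{Operations Research Letters}, 34:289--295, 2006.

\bibitem{shi06}
R.~Sharan, B.~V. Halld\'orsson, and S.~Istrail.
Islands of tractability for parsimony haplotyping.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics}, 3(3):303--311, 2006.

\end{thebibliography}

\end{document}
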